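\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{clm}{Claim}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\SSR}{\mathrm{SSR}}
\newcommand{\su}{\subseteq}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\rs}{{\restriction}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\p}{{\mathcal P}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\pkl}{\p_\ka\la}
\newcommand{\bi}{\bigcup}

\begin{document}
\title{Stationary reflection in $\pkl$ and supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{03E05, 03E55}
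\begin{abstract}
Let $\ka\ge\om_2$ be regular. Stationary subsets of $\pkl$ need not
reflect to sets of size $\ka$, but they do reflect below any
supercompact cardinal $\te>\ka$. We prove the converse: an inaccessible
cardinal $\te>\ka$ is supercompact iff for all $\la$ every stationary
subset of $\pkl$ reflects to a set $A$ of size $<\te$ with
$A\cap\te\in\te$. Semistationary reflection characterizes strong
compactness in the same way. For $\ka=\om_2$ under GCH, both
equivalences hold at every regular $\te>\om_2$.
\end{abstract}
\maketitle

\section{Introduction}

Stationary reflection for $\p_{\om_1}\la$ goes back to Foreman, Magidor
and Shelah \cite{fms}. It asks that each stationary subset of
$\p_{\om_1}\la$ be stationary in $\p_{\om_1}A$ for some $A\supseteq\om_1$
of size $\om_1$, and it holds for all $\la$ once a supercompact cardinal
is L\'evy collapsed to $\om_2$. For the weaker semistationary reflection
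of Shelah \cite{sh} a strongly compact cardinal suffices.
Sakai \cite{sa} separated the two principles. Sakai and
Veli\v ckovi\'c \cite{sv} gave evidence that they are the analogues at
$\om_2$ of supercompactness and of strong compactness.

Nothing of the kind happens at $\ka^+$ when $\ka\ge\om_2$ is regular.
By Feng and Magidor \cite{fem} and Foreman and Magidor \cite{fom},
reflection to sets of size $\ka$ fails in $\pkl$ for large $\la$.
Shelah and Shioya \cite{ss} refuted it for all $\la>\ka$, at first under
an arithmetic hypothesis on $\ka$ and in the published version outright.
So $\ka^+$ is too small a bound for the size of a reflection point,
whereas a supercompact cardinal above $\ka$ is easily seen to be large
enough.

Which bounds, then, are possible? Let $\ka<\te$ be regular uncountable
cardinals. Write $x\sq y$ if $x\su y$ and $x\cap\te$ is an initial
segment of $y\cap\te$. Consider the following principles.

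\smallskip
\noindent$\SR(\ka,\te)$: For every $\la\ge\te$ and every stationary
$S\su\pkl$ there is $A\in\p_\te\la$ such that $A\cap\te$ is an ordinal
$\ge\ka$ and $S\cap\p_\ka A$ is stationary in $\p_\ka A$.

\smallskip
\noindent$\SSR(\ka,\te)$: The same, except that only
$\{y\in\p_\ka A:x\sq y$ for some $x\in S\}$ has to be stationary in
$\p_\ka A$.

\smallskip
\noindent
Clearly $\SR$ implies $\SSR$. The principle refuted in \cite{ss} is
equivalent to $\SR(\ka,\ka^+)$, and those of the first paragraph to
$\SR(\om_1,\om_2)$ and $\SSR(\om_1,\om_2)$. We show that above $\om_1$
the analogies of \cite{sv} become equivalences:

\begin{thm}
Let $\ka\ge\om_2$ be regular and $\te>\ka$ inaccessible.
\begin{enumerate}
\item $\SR(\ka,\te)$ holds iff $\te$ is supercompact.
\item $\SSR(\ka,\te)$ holds iff $\te$ is strongly compact.
\end{enumerate}
\end{thm}

Under mild assumptions on cardinal arithmetic, inaccessibility follows
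from reflection as well:

\begin{thm}
Let $\ka<\te$ be regular, $\ga^\om<\ka$ for all $\ga<\ka$, and
$2^{<\ka}<\te$. If $\SSR(\ka,\te)$ holds, then $\te$ is inaccessible.
\end{thm}

\begin{cor}
Assume CH and let $\te>2^{\om_1}$ be regular. Then $\SR(\om_2,\te)$ holds
iff $\te$ is supercompact, and $\SSR(\om_2,\te)$ holds iff $\te$ is
strongly compact.
\end{cor}

Under GCH, therefore, stationary reflection for $\p_{\om_2}\la$ holds at
some cardinal iff a supercompact cardinal exists. This contrasts with the
case of $\p_{\om_1}\la$, whose exact consistency strength is unknown.
In \S5 we see that the hypothesis $\te>2^{\om_1}$ is needed.

The classical combinatorial characterizations of strong compactness and
supercompactness, due to Jech \cite{j} and Magidor \cite{m2}, assert the
existence of branches through trees on $\p_\te\la$. The work in Theorem~1
is to obtain such branches from the reflection of one stationary set at a
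time. Note that we keep $\ka$ fixed below $\te$; for reflection of subsets
of $\p_\te\la$ itself see \cite{st}.

The proof uses several known ideas. Reflection yields end extensions of
elementary submodels, as in the derivation of strong forms of Chang's
conjecture (see \cite{sh,c}). Such extensions were iterated $\om_1$ times
in \cite{fom} (see also \cite[\S4]{ss}), and were applied to the tree
property at $\om_2$ by Torres-P\'erez and Wu \cite{tw}. Our chains are
designed to have no unwanted branches, like the rather classless models
of Kaufmann \cite{kau} and Schmerl \cite{sc}. The step from strong
compactness to supercompactness goes through a variant of the guessing
models of Viale and Weiss \cite{vw}. The main new ingredient is the
construction in \S3, which controls the end extension of a model through
a suitably chosen submodel.

\section{Preliminaries}

Our notation for large cardinals and for the club filter on $\pkl$ is
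that of \cite{k}. From now on $\ka<\te$ are regular and $\ka\ge\om_2$.
A set is called \emph{small} if it has size $<\te$. In $\SR$ and $\SSR$
we may replace $\la$ by any set $K\supseteq\te$ of size $>\te$, using a
bijection that fixes $\te$ pointwise.

By a \emph{model} we mean $x\prec H_\chi$, for some regular $\chi>\te$,
such that $\ka,\te\in x$, $|x|<\ka$ and $x\cap\ka\in\ka$. A model
includes $\om_1$ and each of its elements of size $<\ka$. If $C\in x$ is
club in $\p_\ka K$, then $x\cap K\in C$. For models $x\sq y$ of the same
$H_\chi$ we call $y$ an \emph{end extension} of $x$. In this case
\[
y\cap v=x\cap v\quad\text{for every small }v\in x,
\]
because $x$ contains a bijection between $|v|$ and $v$. The union of a
$\sq$-chain of models of length $<\ka$ is a model and end extends each
member of the chain.

Let $x\prec H_\chi$ be a model and $a\in D\in x$. Set
\[
x(a)=\{f(a):f\in x\text{ is a function with domain }D\}.
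\]
The set $D$ will be clear from the context. By the Tarski--Vaught test,
$x\cup\{a\}\su x(a)\prec H_\chi$. We call $a$ \emph{good for} $x$ if
$f(a)\in x$ for every function $f\in x$ with domain $D$ and small range.
It suffices to check this for bounded functions $f:D\to\te$. If $a$ is
good for $x$, then $x(a)$ is a model and $x\sq x(a)$.

A model is \emph{of countable type} if it is the union of countably many
of its own elements, each of size $<\ka$. The union of an $\in$-chain of
$\om$ many models is one, so such models exist with any prescribed
parameter. The property is preserved by unions of countable chains. It
also passes from $x$ to $x(a)$ for good $a$: replace each $m$ in the
countable family by $\{f(a):f\in m,\ \dom f=D\}\in x(a)$.

Semistationary reflection enters the proofs only through

\begin{lem}
Assume $\SSR(\ka,\te)$. Let $x\prec H_\chi$ be a model with $D\in x$ and
$\chi>2^{|D|}$.
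\begin{enumerate}
\item If $D=\te$, then some $a\in\te\setminus x$ is good for $x$.
\item If $\te$ is inaccessible and $D=\p_\te Q$ with $|Q|\ge\te$, then
the elements of $D$ good for $x$ are cofinal in $(D,\su)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B$ be the set of bounded functions $f:D\to\te$, let $b(f)<\te$ be
the least strict bound of $f\in B$, and set $K=\te\cup B$. For
$w\in\p_\ka K$ let $G(w)$ be the set of $a\in D$ such that $f(a)\in w$
for all $f\in w\cap B$. Let $S$ consist of those $w\in\p_\ka K$ closed
under $b$ for which there is $a_w\in D$ with no superset in $G(w)$. In
case (1) we require $a_w=\sup(w\cap\te)$. It suffices to show that $S$ is
nonstationary. For then $x$ contains a club disjoint from $S$, so that
$x\cap K\notin S$.

Suppose that $S$ is stationary, and let $A\su K$ be given by
$\SSR(\ka,\te)$. Choose $a\in D$ that includes $a_w$ for all
$w\in S\cap\p_\ka A$. In case (1) take $a=A\cap\te$. In case (2) such an
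$a$ exists because $\p_\ka A$ is small. By the choice of $A$ there are
$w\in S$ and $y\in\p_\ka A$ such that $w\sq y$, and $f(a)\in y$ whenever
$f\in y\cap B$ and $f(a)\in A$. For $f\in w\cap B$ we have
$f(a)<b(f)\in w\cap\te\su A\cap\te$. Hence $f(a)\in A$, so $f(a)\in y$,
and so $f(a)\in w$. Thus $a_w\su a\in G(w)$, a contradiction.
\end{proof}

For the rest of this section let $\te$ be inaccessible. A \emph{tree} on
$D=\p_\te Q$ is a family $T=\lan T_z:z\in D\ran$ such that
$\emptyset\ne T_z\su\p z$, and $t\cap z'\in T_{z'}$ whenever $t\in T_z$
and $z'\su z$. A \emph{branch} of $T$ is a set $e\su Q$ with
$e\cap z\in T_z$ for all $z\in D$.

By Jech \cite{j}, $\te$ is strongly compact if every tree has a branch.
Indeed, given $I=\p_\te\mu$ with $\mu\ge\te$, set $Q=\p I$ and put
$t\su z$ into $T_z$ iff
$\{a\in I:\forall q\in z\,(a\in q\leftrightarrow q\in t)\}$ is cofinal
in $I$. This is a tree, and any branch of it is a fine $\te$-complete
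ultrafilter on $I$.

We need a variant of Kurepa's theorem that narrow trees have branches:

\begin{lem}
Let $T$ be a tree on $D=\p_\te Q$ with no branch. For $v\in D$ let $W_v$
be a family of $<\ka$ subsets of $Q$. Then there is $z\in D$ such that
for every $t\in T_z$ there is $v\in D$ with $z\su v$ and
$t\notin\{w\cap z:w\in W_v\}$.
\end{lem}

\begin{proof}
Otherwise choose $t_z\in T_z$ for $z\in D$ so that
$t_z\in\{w\cap z:w\in W_v\}$ for all $v\supseteq z$. Set
\[
R_z=\{t\su z:t=t_v\cap z\text{ for cofinally many }v\in D\}\su T_z.
\]
Since a small union of noncofinal sets is noncofinal, $R_z$ is nonempty
and $R_z=\{t\cap z:t\in R_{z'}\}$ for $z\su z'$. Moreover $|R_z|<\ka$.
To see this, pick for $t\in R_z$ some $v_t\supseteq z$ with
$t=t_{v_t}\cap z$, and let $v$ be the union of the $v_t$. Then
$R_z\su\{w\cap z:w\in W_v\}$.

Each $t\in R_z$ has two extensions in some $R_{z'}$, for otherwise its
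extensions would cohere to a branch of $T$. So there is an increasing
sequence $\lan z_\xi:\xi\le\ka\ran$ in $D$ such that every member of
$R_{z_\xi}$ has two extensions in $R_{z_{\xi+1}}$. Fix $t\in R_{z_\ka}$.
For each $\xi<\ka$ some member of $R_{z_\ka}$ agrees with $t$ on $z_\xi$
but not on $z_{\xi+1}$. Hence $|R_{z_\ka}|\ge\ka$, a contradiction.
\end{proof}

\section{Main Theorem}

The core of Theorem~1 is that good elements exist in abundance only when
they come from ultrafilters:

\begin{thm}
Let $\te$ be inaccessible, and assume that the conclusion of Lemma~1(2)
holds for all $Q$, $\chi$ and $x$ as stated there. Then $\te$ is strongly
compact.
\end{thm}

Given a tree with no branch, we build a continuous chain
$\lan x_\al:\al<\om_1\ran$ whose union has no suitable good element. At a
limit $\al$ we add an element that is good for a submodel $y^\al$ of
$x_\al$. The submodel is large enough to make this element good for
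$x_\al$ too. Yet it is so restrictive that any node of the tree which
survives the step determines a sequence cofinal in $\al$. No single node
can do this at all limits $\al$.

\begin{proof}
Suppose that $\te$ is not strongly compact. Then for some cardinal
$\la\ge\te$ there is a tree $T$ on $D=\p_\te\la$ with no branch. Let $H$
be the set of all functions from $D$ to $D$. Note that $\te\su D$. Fix a
regular $\chi>2^{|\p_\te(\la\cup H)|}$, and let $\C$ be the set of models
$y\prec H_\chi$ with $\la,T\in y$.

We say that $y$ \emph{covers} a set if that set is included in a small
element of $y$. By the hypothesis for $Q=\la\cup H$, every $y\in\C$ has
an end extension in $\C$ that covers any prescribed small subset of
$\la\cup H$.

For $y\in\C$, $m\in\p_\ka H$ and $z\in D$ set
\[
y[m]=\{h(f):h\in y\text{ is a function and }f\in m\cap\dom h\}\cap\p\la,
\]
\[
N_m(y,z)=\{t\in T_z:\forall v\in y\cap D\ \exists w\in y[m]\
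(w\su v\land w\cap z=t\cap v)\}.
\]
Then $|y[m]|<\ka$, and the following hold.
\begin{itemize}
\item[(a)] If $t\in N_m(y,z)$ and $z'\su z$, then
$t\cap z'\in N_m(y,z')$.
\item[(b)] If $y$ covers $z$, then $N_m(y,z)\su\{w\cap z:w\in y[m]\}$.
\item[(c)] If $y$ covers $m$ and $y\sq y'\in\C$, then
$N_m(y',z)\su N_m(y,z)$.
\end{itemize}
Here (a) and (b) are immediate. For (c) it is enough to show
$y'[m]\cap\p v\su y[m]$ for $v\in y\cap D$. Take a small $u\in y$ with
$m\su u$. Any member of $y'[m]\cap\p v$ has the form $h(f)$, where
$f\in m$ and $h\in y'$ is a function from $u$ to $\p v$. The set of all
functions from $u$ to $\p v$ is a small element of $y$. Hence $h\in y$.

\begin{clm}
For $y\in\C$ and $m\in\p_\ka H$ there are $z\in D$ and end extensions
$y_\be\in\C$ of $y$ for $\be<\om_1$, each covering $m$, such that the
sets $N_m(y_\be,z)$ are pairwise disjoint.
\end{clm}

\begin{proof}
We may assume that $y$ covers $m$. Let $y\sq y'\in\C$. For each $v\in D$
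choose an end extension $y'_v\in\C$ of $y'$ covering $v$, and apply
Lemma~2 with $W_v=y'_v[m]$. In view of (b), this gives $z(y')\in D$ and,
for each $t\in T_{z(y')}$, an end extension $E(y',t)\in\C$ of $y'$ with
\[
t\notin N_m(E(y',t),z(y')).
\]
Let $Y$ be the closure of $\{y\}$ under the operation $E$ and under
unions of $\sq$-chains of length $<\ka$. This closure is reached in $\ka$
steps, so $Y$ is small by the inaccessibility of $\te$. Thus
$z=\bi\{z(y'):y'\in Y\}$ belongs to $D$.

Let $Z=\{t_i:i<\mu\}\su T_z$, where $\mu<\ka$. Define a continuous chain
$\lan y^i:i\le\mu\ran$ in $Y$ by $y^0=y$ and
$y^{i+1}=E(y^i,t_i\cap z(y^i))$. Then $t_i\notin N_m(y^{i+1},z)$ by (a).
Let $y_Z\in\C$ be an end extension of $y^\mu$ covering $z$. By (c) the
set $N_m(y_Z,z)$ is disjoint from $Z$, and by (b) it has size $<\ka$.
So we can define $y_\be$ recursively as $y_Z$ for
$Z=\bi_{\ga<\be}N_m(y_\ga,z)$.
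\end{proof}

Fix $y_\emptyset\in\C$. By recursion on the length of
$s\in(\p_\ka H\times\om_1)^{<\om}$, apply the Claim to $y_s$ and each
$m\in\p_\ka H$. Call the resulting set $z(s,m)$, and the resulting models
$y_{s^\frown\lan(m,\be)\ran}$ for $\be<\om_1$.

Take a sufficiently large regular $\chi'>\chi$, and a model
$x_0\prec H_{\chi'}$ of countable type that contains $\la$, $T$ and the
maps $s\mapsto y_s$ and $(s,m)\mapsto z(s,m)$. We build a continuous
$\sq$-chain $\lan x_\al:\al<\om_1\ran$ of models of countable type. Along
with it we choose an increasing and continuous sequence of countable sets
$M_\al\su x_\al\cap\p_\ka H$, closed under finite unions, with
$\bi M_\al=x_\al\cap H$. Countable type makes this possible. Unless $\al$
is a nonzero limit, let $x_{\al+1}=x_\al$.

Let $\al$ be a nonzero limit. Choose an increasing sequence
$\lan m^\al_n:n<\om\ran$ in $M_\al$ with union $x_\al\cap H$. Then choose
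ordinals $\be^\al_n<\al$ such that
\begin{equation}\label{ladder}
\sup_{n<\om}\be^\al_n=\al\qquad\text{and}\qquad
m^\al_{n+1}\in M_{\be^\al_n}\quad\text{for }n<\om.
\end{equation}
Set $s^\al_n=\lan(m^\al_k,\be^\al_k):k<n\ran$ and
$y^\al=\bi_{n<\om}y_{s^\al_n}\in\C$. Since $\om_1\su x_\al$, each
$s^\al_n$ belongs to $x_\al$. Hence so does $y_{s^\al_n}$, and therefore
$y^\al\su x_\al$. By the hypothesis of the theorem, take $a_\al\in D$
that is good for $y^\al$ and includes $\bi(x_\al\cap D)$.

If $u\in y^\al$ is a small subset of $H$ and $v\in y^\al\cap D$, then the
function $a\mapsto\lan g(a)\cap v:g\in u\ran$ on $D$ belongs to $y^\al$
and has small range. So
\begin{equation}\label{trace}
\lan g(a_\al)\cap v:g\in u\ran\in y^\al.
\end{equation}

\begin{clm}
$a_\al$ is good for $x_\al$.
\end{clm}

\begin{proof}
Let $f:D\to\te$ be a bounded function in $x_\al$. Then $f\in m^\al_n$ for
some $n$. Since $y_{s^\al_{n+1}}$ covers $m^\al_n$, there is a small
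$u\in y^\al$ with $f\in u\su H$. By elementarity some ordinal
$v\in y^\al\cap\te$ bounds all the bounded functions from $D$ to $\te$
that lie in $u$. The function in \eqref{trace} belongs to $x_\al$, and its
value at $f\in x_\al$ is $f(a_\al)\cap v=f(a_\al)$. Hence
$f(a_\al)\in x_\al$.
\end{proof}

Set $x_{\al+1}=x_\al(a_\al)$. This completes the construction.

Since $\ka\ge\om_2$, the union $X=\bi_{\al<\om_1}x_\al$ is a model. Take
$a^*\in D$ that is good for $X$ and includes $\bi(X\cap D)$. Let
$\tau\in X$ be a function with $\tau(a)\in T_a$ for $a\in D$, and set
$t=\tau(a^*)$. For $v\in X\cap D$ we have $t\cap v\in T_v$. We also have
$t\cap v\in X$, as $a\mapsto\tau(a)\cap v$ has small range.

Define $\varphi(s,m)$ to be the $\be<\om_1$ for which
\[
t\cap z(s,m)\in N_m\bigl(y_{s^\frown\lan(m,\be)\ran},z(s,m)\bigr),
\]
or $0$ if there is none. By the first Claim there is at most one such
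$\be$.

\begin{clm}
For each nonzero limit $\al<\om_1$ there is $n_\al<\om$ such that
$\be^\al_n=\varphi(s^\al_n,m^\al_n)$ for all $n\ge n_\al$.
\end{clm}

\begin{proof}
We have $t\cap a_\al\in X\cap\p a_\al$, and $\p a_\al$ is a small element
of $x_{\al+1}\sq X$. Hence $t\cap a_\al\in x_\al(a_\al)$. So
$t\cap a_\al=f(a_\al)$ for some $f\in x_\al\cap H$. Choose $n_\al$ with
$f\in m^\al_{n_\al}$.

Fix $n\ge n_\al$ and write $m=m^\al_n$, $z=z(s^\al_n,m)$ and
$y=y_{s^\al_{n+1}}$. We must show $t\cap z\in N_m(y,z)$. As $z\in x_\al$,
we have $t\cap z\in T_z$. Let $v\in y\cap D$. Take a small $u\in y$ with
$m\su u\su H$, and let $h\in y^\al$ be the function in \eqref{trace}.
The set of functions from $u$ to $\p v$ is a small element of
$y\sq y^\al$, so $h\in y$. Thus $w=h(f)\in y[m]$. Since $v\in x_\al$, we
have $v\su a_\al$, and so $w=f(a_\al)\cap v=t\cap v$. Therefore $w\su v$
and $w\cap z=(t\cap z)\cap v$, as required.
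\end{proof}

The countable sets $P_\ga=(M_\ga\times\ga)^{<\om}\times M_\ga$ increase
continuously with $\ga<\om_1$. By Fodor's lemma there is $\ga<\om_1$ such
that $(s^\al_{n_\al},m^\al_{n_\al})\in P_\ga$ for stationarily many
limits $\al$. Choose a countable $\de>\ga$ with $\varphi``P_\de\su\de$,
and then one of these $\al$ above $\de$.

If $n\ge n_\al$ and $(s^\al_n,m^\al_n)\in P_\de$, then $\be^\al_n<\de$ by
the last Claim. Then $m^\al_{n+1}\in M_\de$ by \eqref{ladder}, and so
$(s^\al_{n+1},m^\al_{n+1})\in P_\de$. By induction $\be^\al_n<\de$ for
all $n\ge n_\al$. This contradicts $\sup_n\be^\al_n=\al>\de$.
\end{proof}

\section{Proof of Theorem 1}

With ultrafilters at hand, a simpler chain produces models that guess
subsets. Let $x$ be a model with $Q\in x$. We call $x$
\emph{$Q$-guessing} if, whenever $e\su Q$ and $e\cap v\in x$ for all
$v\in x\cap\p_\te Q$, there is $e'\in x\cap\p Q$ with $e'\cap x=e\cap x$.

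\begin{lem}
Let $\te$ be strongly compact, $|Q|\ge\te$, and $\chi$ a sufficiently
large regular cardinal. Then the $Q$-guessing models form a stationary
subset of $\p_\ka H_\chi$.
\end{lem}

\begin{proof}
Fix a club $C\su\p_\ka H_\chi$ and a fine $\te$-complete ultrafilter $U$
on $D=\p_\te Q$. Take a large regular $\chi'$ and a model
$x_0\prec H_{\chi'}$ containing $\chi$, $Q$, $C$ and $U$. Build a
continuous $\sq$-chain $\lan x_\al:\al<\om_1\ran$ by choosing
$a_\al\in\bigcap(U\cap x_\al)$ and setting $x_{\al+1}=x_\al(a_\al)$.
Here $a_\al$ is good for $x_\al$, since a function on $D$ with small
range is constant on a set in $U$. By fineness $x_\al\cap Q\su a_\al$.
Let $X=\bi_{\al<\om_1}x_\al$. Then $X\cap H_\chi$ is a model in $C$, and
it remains to check that $X$ is $Q$-guessing.

Let $e\su Q$ satisfy $e\cap v\in X$ for all $v\in X\cap D$. Since
$\p a_\al$ is a small element of $x_{\al+1}\sq X$, we have
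$e\cap a_\al=f_\al(a_\al)$ for some $f_\al\in x_\al$. Set
\[
e_\al=\{q\in Q:\{a\in D:q\in f_\al(a)\}\in U\}\in x_\al.
\]
A subset of $D$ that lies in $x_\al$ is in $U$ iff it contains $a_\al$.
Hence $e_\al\cap x_\al=e\cap x_\al$. By Fodor's lemma there are
$\ga<\om_1$ and an unbounded $J\su\om_1\setminus\ga$ with
$e_\al\in x_\ga$ for all $\al\in J$. These $e_\al$ have the same
intersection with $x_\ga$, so by elementarity they are all equal. Their
common value $e'$ satisfies $e'\cap X=e\cap X$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
By Lemma~1 and Theorem~3, $\SSR(\ka,\te)$ implies that $\te$ is strongly
compact.

\begin{clm}
$\SR(\ka,\te)$ implies that $\te$ is supercompact.
\end{clm}

\begin{proof}
We already know that $\te$ is strongly compact. Fix $\la\ge\te$ and set
$Q=\p(\p_\te\la)$. For a large regular $\chi$ let $S$ be the set of
$Q$-guessing models $x\prec H_\chi$ with $\la\in x$. It is stationary by
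Lemma~3. Let $A\su H_\chi$ be a small set with $A\cap\te\in\te$ to which
$S$ reflects. Then $A\prec H_\chi$, because $S\cap\p_\ka A$ is cofinal in
$\p_\ka A$. As $A\cap\te$ is an ordinal, $A$ includes each of its small
elements. In particular $\p v\su A$ for $v\in A\cap\p_\te Q$.

Set $a=A\cap\la\in\p_\te\la$ and $e=\{q\in Q:a\in q\}$. The map
$v\mapsto e\cap v$ sends $A\cap\p_\te Q$ into $A$. So stationarily many
$x\in S\cap\p_\ka A$ are closed under it, and each of them contains some
$e_x\su Q$ with $e_x\cap x=e\cap x$. By normality $e_x$ takes a single
value $U\in A$ on a stationary subset of $\p_\ka A$. The union of that
stationary set is $A$. Hence
\[
q\in U\iff a\in q\qquad\text{for all }q\in Q\cap A.
\]

We check that $U$ is a normal fine $\te$-complete ultrafilter on
$\p_\te\la$. By elementarity we need only consider objects in $A$. The
displayed equivalence shows at once that $U$ is a fine ultrafilter. A
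small subset of $U$ that belongs to $A$ is included in $A$, so its
intersection contains $a$ and is in $U$. If $f\in A$ is a choice function
on a set in $U$, then $f(a)\in a\su A$, and so $\{b:f(b)=f(a)\}\in U$.
\end{proof}

The converses are routine. Let $\la\ge\te$ and let $S\su\pkl$ be
stationary.

Suppose that $j:V\to M$ witnesses the $\la$-supercompactness of $\te$,
and set $A=j``\la\in M$. Then $A\cap j(\te)=\te$. As $j(x)=j``x$ for
$x\in S$, the set $j(S)\cap\p_\ka A$ is stationary in $\p_\ka A$, both in
$V$ and in $M$. By elementarity $S$ reflects as required by
$\SR(\ka,\te)$.

Suppose next that $j:V\to M$ is the ultrapower by a fine $\te$-complete
ultrafilter on $\p_\te\la$. Take $A\in M$ of size $<j(\te)$ in $M$ with
$j``\la\su A\su j(\la)$. Enlarging $A$, we may assume that $A\cap j(\te)$
is an ordinal. Let $C\in M$ be club in $\p_\ka A$. It is club in $V$ too,
as $M$ is closed under $\ka$-sequences. Choose a model $z$ containing
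$A$, $C$ and $j\rs\la$ such that $x=z\cap\la\in S$. Then
$y=z\cap A\in C$ and $j(x)=j``x\su y$. Also
$j(x)\cap j(\te)=x\cap\te=y\cap\te$ is an initial segment of
$y\cap j(\te)$. So $A$ witnesses the instance of $\SSR(\ka,j(\te))$ for
$j(S)$ in $M$, and elementarity finishes the proof.
\end{proof}

\section{Proof of Theorem 2}

Here we no longer assume that $\te$ is inaccessible.

\begin{proof}[Proof of Theorem 2]
Note that $\ka\ge\om_2$, since $2^\om<\ka$. Suppose that the least
cardinal $\nu$ with $2^\nu\ge\te$ is below $\te$. Since $\te$ is regular,
$R={}^{<\nu}2$ is small. Fix distinct $e_\be\in{}^\nu2$ for $\be<\te$,
and for a large $\chi$ a model $x_0\prec H_\chi$ of countable type
containing this sequence. By Lemma~1(1) there is a continuous $\sq$-chain
$\lan x_\al:\al<\ka\ran$ along which $x_\al\cap\te$ strictly increases.
So
\[
F=\{e_\be:\be\in x_\al\cap\te\text{ for some }\al<\ka\}
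\]
has size $\ka$. For all $\al$ we have $x_\al\cap\nu=x_0\cap\nu$ and
$x_\al\cap R=x_0\cap R$. Hence distinct members of $F$ differ at a point
of $x_0\cap\nu$, and $e\rs\xi\in x_0$ for $e\in F$ and
$\xi\in x_0\cap\nu$. Set $\ga=\sup(x_0\cap\nu)$.

If $\cf\ga=\om$, then each $e\in F$ is determined by countably many of
these restrictions. So $|F|\le|x_0|^\om<\ka$, a contradiction.

Suppose that $\cf\ga>\om$, and let $e\in F\cap x_\al$. Since $x_0$ is of
countable type, some $m\in x_0$ of size $<\ka$ contains $e\rs\xi$ for
cofinally many $\xi<\ga$. The set $r_e=\{r\in m\cap R:r\su e\}$ belongs
to $x_\al\cap\p m$. As $2^{<\ka}<\te$, the set $\p m$ is small, and so
$r_e\in x_0$. Since $e\rs\ga\su\bi r_e\su e$, the map $e\mapsto r_e$ is
injective on $F$. So $|F|\le|x_0|<\ka$, again a contradiction.
\end{proof}

Corollary~1 is immediate from Theorems 1 and 2. If we reflect
simultaneously, then no condition on $A\cap\te$ is needed. The result is
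a counterpart of Magidor's L\"owenheim--Skolem theorem for second-order
logic \cite{m1}. Call $A\prec H_\chi$ \emph{reflecting} if $\om_2\su A$
and $S\cap\p_{\om_2}(A\cap K)$ is stationary in $\p_{\om_2}(A\cap K)$
whenever $K,S\in A$, $\om_2\su K$ and $S$ is stationary in $\p_{\om_2}K$.

\begin{cor}
Assume GCH and let $\te>\om_2$ be a cardinal. There is a supercompact
cardinal $\le\te$ iff, for every regular $\chi>\te$, each element of
$H_\chi$ belongs to a reflecting $A\prec H_\chi$ of size $<\te$.
\end{cor}

\begin{proof}
For the forward direction argue as in \S4 with the set $j``H_\chi$.

Conversely, suppose that there is no supercompact cardinal $\le\te$. By
Corollary~1, $\SR(\om_2,\rho)$ has a counterexample
$S_\rho\su\p_{\om_2}\la_\rho$ for every regular $\rho$ with
$\om_2<\rho\le\te$. For a large $\chi$ take a reflecting $A\prec H_\chi$
of size $<\te$ that contains $\te$ and the list of these counterexamples.
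Let $\rho\le\te$ be the least ordinal in $A$ that is not a subset of $A$.
Then $\rho>\om_2$ is regular and $A\cap\rho\in\rho$.

Consider the sets $B\su\la_\rho$ with $\om_2\le B\cap\rho\in\rho$ to
which $S_\rho$ reflects. One of them is $A\cap\la_\rho$. Let $B$ be one
of least size $\mu$; by elementarity we may take $B\in A$. By the choice
of $S_\rho$ we have $\mu\ge\rho$. Since $A$ is reflecting, $A\cap B$ is
another such set. Hence $|A\cap B|=\mu$, and so $|A\cap\mu|=\mu$.

Let $K=\mu\cup[\mu]^\om$. By CH the set
$\{x\in\p_{\om_2}K:[x\cap\mu]^\om\su x\}$ is stationary. It reflects to
$A\cap K$, so $[A\cap\mu]^\om\su A$. By Erd\H os and Hajnal \cite{eh}
there is $g:[\mu]^\om\to\mu$ such that $g``[Z]^\om=\mu$ for all
$Z\in[\mu]^\mu$, and we may take $g\in A$. Thus $\rho\su\mu\su A$, a
contradiction.
\end{proof}

Finally we observe that $2^{<\ka}<\te$ cannot be omitted from Theorem~2.
Assume CH, let $\te$ be supercompact, and add $\te$ Cohen subsets of
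$\om_1$ by a generic $G$. In $V[G]$ we have CH and $2^{\om_1}=\te$. Any
$\la$-supercompactness embedding $j$ of $V$ lifts to $V[G]$ after adding
further Cohen subsets of $\om_1$. That forcing is $\om_2$-cc, so it
preserves stationary subsets of $\p_{\om_2}\la$. The argument with
$j``\la$ in \S4 then shows that $\SR(\om_2,\te)$ holds in $V[G]$. We do
not know whether the hypothesis $\ga^\om<\ka$ in Theorem~2 can be
omitted, or whether the reflection of one set at a time suffices in
Corollary~2.

\end{document}
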